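\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\begin{frontmatter}

\title{Completeness and negativity of quasidistributions on the Poincar\'e sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We diagonalize the polarization quasidistributions that result from integrating the $s$-ordered functions of two field modes over intensity and global phase. For $s\le 0$ they determine every $N$-photon density matrix, and this interval cannot be enlarged. For the Wigner function we find an elementary inversion formula and show that every pure state with $N\ge1$ photons has negative values. We prove the same negativity for the SU(2) Wigner function, as conjectured by Davis, Hennigar, Mann, and Ghose. By comparing the two kernels, we also establish that the eigenvalues of the SU(2) kernel alternate in sign and strictly decrease in modulus, a property so far supported only by numerical evidence.
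\end{abstract}

\end{frontmatter}

\section{Introduction}

The polarization of a quantum field is conveniently pictured by a quasidistribution on the Poincar\'e sphere~\cite{Gol21}. There are two natural ways of building one. The first treats each $N$-photon subspace as a spin $N/2$ and uses the SU(2) functions of Stratonovich and Agarwal~\cite{Str56,Aga81,Var89}. The second starts from the $s$-ordered functions of two orthogonal modes and integrates out the variables that do not affect the shape of the polarization ellipse.

The second route was followed by Luis~\cite{Lui05} and by Klimov, Delgado, and S\'anchez-Soto~\cite{Kli05}, who reduced the resulting kernel to a compact form valid for any ordering. A similar radial integration was later applied to ensembles of spins~\cite{Har12}. According to Ref.~\cite{Kli05}, the Wigner kernel so obtained cannot be inverted when it is restricted to one invariant subspace, although it agrees with the SU(2) kernel in the classical limit.

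Basic questions also remain for the SU(2) Wigner function. In the plane, Hudson's theorem identifies the Wigner-positive pure states with the Gaussian ones~\cite{Hud74}. On the sphere, Davis, Hennigar, Mann, and Ghose proved that coherent states always have negative values, and gave evidence that all pure states do~\cite{Dav23} (see also Ref.~\cite{Dav21}). This conjecture was still listed as open in September 2026~\cite{Kam26}. In addition, Denis, Davis, Mann, and Martin observed numerically that the eigenvalues of the SU(2) kernel alternate in sign and strictly decrease in modulus. Part of their analysis of absolutely Wigner-bounded states rests on this assumption~\cite{Den24}.

In this paper we settle these questions for every photon number. We first compute the action of the kernel of Ref.~\cite{Kli05} on each multipole. It turns out to be invertible for all $s\le0$, and the inversion of the Wigner function has condition number exactly $(N+1)/\sqrt{2N+1}$. We then show that this function is negative somewhere for every pure $N$-photon state. For odd $N$, the depth of the minimum is bounded away from zero uniformly in $N$. Finally, we prove both conjectures on the SU(2) Wigner function. Our negativity arguments rely on a theorem of Gichev on zeros of matrix elements~\cite{Gic04}, while the ordering of the eigenvalues follows from an identity supplied by the polarization kernel.

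\section{Phase-space representation of an $N$-photon field}

We begin by collecting the known facts that we need. Let $\hat n_H$ and $\hat n_V$ be the number operators of the two modes. Throughout, $N\ge1$, $D=N+1$, and the density operator $\hat\varrho$ is supported on the subspace $\mathcal H_N$ spanned by
\begin{equation}
|N,k\rangle=|N-k\rangle_H\otimes|k\rangle_V ,\qquad k=0,\ldots,N .
\end{equation}
The Schwinger operators $\hat{\mathbf J}$, with $\hat J_z=(\hat n_H-\hat n_V)/2$, act on $\mathcal H_N$ as a spin $N/2$. To the unit vector $\n$ with polar angles $(\theta,\phi)$ we associate the rotation $\hat U(\n)=e^{-i\phi\hat J_z}e^{-i\theta\hat J_y}e^{i\phi\hat J_z}$ and the probabilities
\begin{equation}
p_k(\n)=\langle N,k|\hat U^\dagger(\n)\,\hat\varrho\,\hat U(\n)|N,k\rangle .
\end{equation}
A bar denotes the average over the sphere with the measure $d\Omega/4\pi$. We also write $x=\cos\theta$ and $\lambda_\ell=\ell(\ell+1)$.

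For $s<1$, the kernel of Ref.~\cite{Kli05} is
\begin{equation}
\label{kernel}
\hat w^{(s)}(\n)=\hat U(\n)\,q^{\hat n_V}\,[1+(1-q)\hat n_H]\,\hat U^\dagger(\n),
\qquad q=\frac{s+1}{s-1},
\end{equation}
and the polarization quasidistributions are $W^{(s)}=\Tr[\hat\varrho\,\hat w^{(s)}]$, with $\overline{W^{(s)}}=1$. The value $s=-1$ gives the Husimi function $Q=Dp_0$. The value $s=0$ gives the polarization Wigner function, which we call simply $W$.

Next we expand $\hat\varrho=\sum_{\ell=0}^N\sum_{m=-\ell}^{\ell}\varrho_{\ell m}\hat T_{\ell m}$ in orthonormal irreducible tensors. The SU(2) Wigner function, normalized to unit average, and the Husimi function read~\cite{Aga81,Var89}
\begin{equation}
\label{su2}
W_{\mathrm{SU(2)}}=\sqrt{4\pi D}\sum_{\ell,m}\varrho_{\ell m}Y_{\ell m},
\qquad
Q=\sqrt{4\pi D}\sum_{\ell,m}\sqrt{b_\ell}\,\varrho_{\ell m}Y_{\ell m},
\end{equation}
where
\begin{equation}
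b_\ell=\frac{N!\,(N+1)!}{(N-\ell)!\,(N+\ell+1)!}.
\end{equation}
For two states $\hat\varrho$ and $\hat\varrho'$ this gives the overlap relation
\begin{equation}
\label{overlap}
\overline{W_{\mathrm{SU(2)}}W'_{\mathrm{SU(2)}}}=D\,\Tr(\hat\varrho\hat\varrho').
\end{equation}
The map $\hat\varrho\mapsto W^{(s)}$ commutes with rotations, and each $\ell$ occurs only once. By Schur's lemma,
\begin{equation}
\label{multi}
W^{(s)}=\sqrt{4\pi D}\sum_{\ell,m}c^{(s)}_\ell\varrho_{\ell m}Y_{\ell m},
\end{equation}
with coefficients $c^{(s)}_\ell$ that do not depend on the state.

\section{Inversion of the polarization quasidistributions}

To find these coefficients it is enough to examine the state $|N,0\rangle$. With $y=(1+x)/2$, it has $p_k=\binom Nk y^{N-k}(1-y)^k$, so that
\begin{equation}
\label{coh}
W^{(s)}=(N+1)\xi^N-Nq\,\xi^{N-1},\qquad \xi=y+q(1-y).
\end{equation}
Let $I_\ell(q)=\overline{W^{(s)}P_\ell(x)}$ be the Legendre moments of this function, and put $M=N-\ell$. Rodrigues' formula and $\ell$ integrations by parts give
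\begin{equation}
I_\ell(q)=(1-q)^\ell\binom N\ell\int_0^1dy\;y^\ell(1-y)^\ell
\left[(N+1)\xi^M-Mq\,\xi^{M-1}\right].
\end{equation}
If we expand $\xi^M$ and use the beta integral, we find
\begin{equation}
\int_0^1dy\;y^\ell(1-y)^\ell\xi^M=\frac{M!\,\ell!^2}{(M+2\ell+1)!}\,h_M ,
\end{equation}
where $h_M=[t^M]H(t)$ is the coefficient of $t^M$ in $H(t)=[(1-t)(1-qt)]^{-\ell-1}$. Therefore, with $h_{-1}=0$,
\begin{equation}
I_\ell(q)=\frac{(1-q)^\ell N!\,\ell!}{(N+\ell+1)!}
\left[(M+\ell+1)h_M-q(M+2\ell+1)h_{M-1}\right].
\end{equation}
The bracket is the coefficient of $t^M$ in
\begin{equation}
(1-qt)\,tH'+(\ell+1)(1-2qt)H=(\ell+1)\,\frac{1-qt}{1-t}\,H .
\end{equation}
In particular $I_\ell(0)=b_\ell$. Comparing (\ref{multi}) with the expansion of $Q$, we obtain
\begin{equation}
\label{cs}
c_\ell^{(s)}=\frac{I_\ell(q)}{\sqrt{b_\ell}}
=\sqrt{b_\ell}\;\frac{(1-q)^\ell}{\binom{N+1}{\ell+1}}\;
[t^{N-\ell}]\,\frac{1}{(1-t)^{\ell+2}(1-qt)^{\ell}} .
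\end{equation}

This formula decides the question of completeness. For $s\le0$ we have $-1\le q<1$, and all the Taylor coefficients of
\begin{equation}
\frac{1}{(1-t)^{\ell+2}(1-qt)^{\ell}}=\frac1{(1-t)^2}
\exp\left[\ell\sum_{i\ge1}\frac{1+q^i}{i}\,t^i\right]
\end{equation}
are positive. Hence \emph{for every $s\le0$ and every $N$, the function $W^{(s)}$ determines the density matrix on $\mathcal H_N$}:
\begin{equation}
\label{inverse}
\varrho_{\ell m}=\frac{1}{\sqrt{4\pi D}\;c_\ell^{(s)}}\int d\Omega\;Y^\ast_{\ell m}\,W^{(s)} .
\end{equation}
This corrects the statement of Ref.~\cite{Kli05} recalled in the Introduction. On the other hand, $c^{(s)}_{N-1}$ is proportional to $N+1+(N-1)q$, which vanishes at $s=1/N$ for each $N\ge2$. No larger interval of orderings is thus complete for all photon numbers.

For the symmetric ordering the result is much simpler. For integers $n\ge\max(0,\ell-1)$, consider the standard integrals
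\begin{equation}
\label{mom}
\mu_\ell(n)=(n+1)\int_0^1dx\;x^nP_\ell(x)=\frac{(n+1)!}{(n-\ell)!!\,(n+\ell+1)!!},
\end{equation}
with $(-1)!!=1$, and define
\begin{equation}
\alpha_\ell=\mu_\ell(N-1),\qquad\beta_\ell=\mu_\ell(N),\qquad r_\ell=\alpha_\ell/\beta_\ell .
\end{equation}
Note that $\alpha_\ell\beta_\ell=b_\ell$. At $q=-1$, the function (\ref{coh}) is $(N+1)x^N+Nx^{N-1}$. By parity, $I_\ell(-1)$ equals $\beta_\ell$ when $N-\ell$ is even and $\alpha_\ell$ when it is odd. Writing $c_\ell=c_\ell^{(0)}$, we get the exact relation between the two Wigner functions:
\begin{equation}
\label{c0}
c_\ell=
\begin{cases}
\sqrt{b_\ell}/\alpha_\ell=r_\ell^{-1/2}, & N-\ell\ \text{even},\\
\sqrt{b_\ell}/\beta_\ell=r_\ell^{1/2}, & N-\ell\ \text{odd}.
\end{cases}
\end{equation}

To pass from $W$ to $Q$ we must then multiply each harmonic by $\alpha_\ell$ or $\beta_\ell$, respectively. These are the Legendre moments of $\mathrm{sgn}(x)[Nx^{N-1}+(N+1)x^N]$, so the addition theorem yields
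\begin{equation}
\label{WtoQ}
Q(\n)=\int\frac{d\Omega'}{4\pi}\;\mathrm{sgn}(\n\cdot\n')\,(\n\cdot\n')^{N-1}
\left[N+(N+1)\,\n\cdot\n'\right]W(\n').
\end{equation}
This is an inversion formula in closed form. Indeed, up to known factors, the matrix elements of $\hat\varrho$ are the coefficients of the polynomial $(1+|z|^2)^NQ$ in $z=e^{i\phi}\tan(\theta/2)$ and $z^\ast$.

We shall also need the size of $r_\ell$. From (\ref{mom}),
\begin{equation}
\label{rec}
r_0=1,\qquad r_\ell\,r_{\ell-1}=1-\frac{\ell^2}{D^2},\qquad
\frac{r_\ell}{r_{\ell-2}}=1-\frac{2\ell-1}{D^2-(\ell-1)^2}.
\end{equation}
It follows that
\begin{equation}
\label{rbound}
1-\frac{\ell^2}{D^2}\le r_\ell\le1-\frac{\lambda_\ell}{2D^2}.
\end{equation}
The upper bound is an equality for $\ell=0,1$. In going from $\ell-2$ to $\ell$, it is multiplied by $1-(2\ell-1)/(D^2-\lambda_{\ell-2}/2)$, which is at least $r_\ell/r_{\ell-2}$, so it holds by induction. The lower bound then comes from (\ref{rec}) and $r_{\ell-1}\le1$.

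Since $r_\ell\le1$ and $r_\ell<r_{\ell-2}$, the largest coefficient in (\ref{c0}) is $c_N$ and the smallest is $c_{N-1}$. As a map from operators with the Hilbert--Schmidt norm to square-integrable functions, $\hat\varrho\mapsto W$ has therefore the condition number
\begin{equation}
\frac{c_N}{c_{N-1}}=\frac{1}{\sqrt{r_Nr_{N-1}}}=\frac{N+1}{\sqrt{2N+1}} .
\end{equation}
The corresponding number for $Q$ is $b_N^{-1/2}=\binom{2N+1}{N}^{1/2}$, which grows exponentially.

\section{Negativity of pure states}

We now prove that \emph{$W$ takes negative values for every pure state $|\Psi\rangle=\sum_k\Psi_k|N,k\rangle$}. Because $c_\ell\ne1$ in general, $W$ does not obey the overlap relation (\ref{overlap}), and the two parities of $N$ require different arguments.

Let $N$ be odd, and put $\mathcal A_\ell=\sum_m|\varrho_{\ell m}|^2$. Time reversal changes $\hat{\mathbf J}$ into $-\hat{\mathbf J}$, and so multiplies $\varrho_{\ell m}$ by $(-1)^\ell$. By Kramers' theorem, a pure state of half-integer spin is orthogonal to its time reverse, whence
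\begin{equation}
\label{kramers}
\sum_\ell(-1)^\ell\mathcal A_\ell=0 .
\end{equation}
The tensors $\hat T_{\ell m}$ are eigenoperators of the map
\begin{equation}
\label{casimir}
\hat X\mapsto\sum_{a=x,y,z}[\hat J_a,[\hat J_a,\hat X]]
\end{equation}
with eigenvalue $\lambda_\ell$. Applying this map to a pure $\hat\varrho$ and tracing with $\hat\varrho$, we have
\begin{equation}
\label{var}
\sum_\ell\lambda_\ell\mathcal A_\ell=2\mathcal V,\qquad
\mathcal V=\langle\hat{\mathbf J}^2\rangle-|\langle\hat{\mathbf J}\rangle|^2\ge N/2 .
\end{equation}
According to (\ref{c0}), $c_\ell^2=r_\ell$ for even $\ell$ and $c_\ell^2=1/r_\ell\ge2-r_\ell$ for odd $\ell$. In both cases (\ref{rbound}) gives
\begin{equation}
(-1)^\ell(c_\ell^2-1)\le r_\ell-1\le-\frac{\lambda_\ell}{2D^2}.
\end{equation}
With (\ref{kramers}) and (\ref{var}), this shows that the values of $W$ at antipodal points satisfy
\begin{equation}
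\overline{W(\n)W(-\n)}=D\sum_\ell(-1)^\ell(c_\ell^2-1)\mathcal A_\ell\le-\frac{\mathcal V}{D}.
\end{equation}
Set $\delta=-\min W$, so that $W+\delta\ge0$ and $1+\delta\ge0$. Averaging the product $[W(\n)+\delta][W(-\n)+\delta]$ gives $0\le(1+\delta)^2-1-\mathcal V/D$. Since $\mathcal V/D\ge1/4$, we conclude that
\begin{equation}
\label{odd}
\min_{\n}W(\n)\le1-\sqrt{1+\frac{\mathcal V}{N+1}}\le1-\frac{\sqrt5}{2}
\qquad(N\ \text{odd}).
\end{equation}

For even $N$ we use a result of Gichev~\cite[Corollary~1]{Gic04}, which answered a question raised in Ref.~\cite{Gal02}: in an irreducible complex representation of a compact connected Lie group, of dimension greater than one, every orbit meets every complex hyperplane through the origin. In our case, for any $|\Phi\rangle$ and $|\Psi\rangle$ in $\mathcal H_N$,
\begin{equation}
\label{gichev}
\langle\Phi|\hat U_g|\Psi\rangle=0\qquad\text{for some }g\in\mathrm{SU(2)},
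\end{equation}
where $\hat U_g$ represents $g$. We include a short proof of this known fact. The matrix element $f(g)$ obeys $\nabla^2f=-N(N+2)f$ on the three-sphere SU(2), so its integral vanishes. If $f$ had no zeros, simple connectedness would provide a smooth real phase $\chi$ with $f=|f|e^{i\chi}$. The imaginary part of $f^\ast\nabla^2f$ gives $\nabla\cdot(|f|^2\nabla\chi)=0$. Multiplying by $\chi$ and integrating by parts, we see that $\chi$ is constant, and then the integral of $f$ cannot vanish.

It is convenient to view $\mathcal H_N$ as the symmetric subspace of $N$ qubits. If $\hat\sigma_{\n}$ is the Pauli matrix along $\n$, the kernel (\ref{kernel}) at $s=0$ is $(D+2\hat{\mathbf J}\cdot\n)\,\hat\sigma_{\n}^{\otimes N}$. Since $\hat\sigma_{\n}^2=1$,
\begin{equation}
\label{qubits}
W(\n)=D\,\langle\hat\sigma_{\n}^{\otimes N}\rangle
+N\,\langle\hat\sigma_{\n}^{\otimes(N-1)}\otimes1\rangle .
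\end{equation}
The two terms have parities $(-1)^N$ and $(-1)^{N-1}$ under $\n\mapsto-\n$.

Suppose now that $N$ is even and $W\ge0$. A rotation of the state merely rotates $W$, so by (\ref{gichev}) we may assume $\Psi_{N/2}=0$. On the equator, $\hat\sigma_{\n}^{\otimes N}|N,k\rangle=e^{i(N-2k)\phi}|N,N-k\rangle$, and thus
\begin{equation}
W(\n)+W(-\n)=2D\sum_{k=0}^N\Psi^\ast_{N-k}\Psi_k\,e^{i(N-2k)\phi}.
\end{equation}
This trigonometric polynomial is nonnegative, and its mean is $2D|\Psi_{N/2}|^2=0$. It must vanish identically, which means that
\begin{equation}
\label{exclusive}
\Psi_k\Psi_{N-k}=0\qquad\text{for all }k .
\end{equation}

We next average $W$ over $\phi$. The result is the nonnegative polynomial $\sum_k|\Psi_k|^2W_k(x)$, where $W_k(x)=W_{N-k}(-x)$ is the Wigner function of $|N,k\rangle$. Counting the terms in which $i$ qubits of each kind are flipped, we have
\begin{equation}
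A_{N,k}\equiv\langle N,k|\hat\sigma_{\n}^{\otimes N}|N,k\rangle
=\sum_i(-1)^{k-i}\binom ki\binom{N-k}{i}x^{N-2i}(1-x^2)^i .
\end{equation}
Discarding one qubit of $|N,k\rangle$ leaves $|N-1,k\rangle$ or $|N-1,k-1\rangle$ with probabilities $(N-k)/N$ and $k/N$. For $k<N/2$, equation~(\ref{qubits}) then gives
\begin{align}
W_k(x)&=D\,A_{N,k}+(N-k)A_{N-1,k}+k\,A_{N-1,k-1}\nonumber\\
&=(N-k)\binom{N-1-k}{k}x^{N-1-2k}+O(x^{N-2k}).
\end{align}
Take the largest $k<N/2$ for which $\Psi_k$ or $\Psi_{N-k}$ is nonzero. Near $x=0$, the leading term of the azimuthal average is a positive multiple of
\begin{equation}
\left(|\Psi_k|^2-|\Psi_{N-k}|^2\right)x^{N-1-2k}.
\end{equation}
The coefficient is nonzero by (\ref{exclusive}), and the exponent is odd. The average therefore changes sign across the equator. This contradiction completes the proof.

\section{Consequences for the SU(2) Wigner function}

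We first deal with the conjecture on pure states. The argument of Ref.~\cite{Dav23} applies the overlap relation to two antipodal coherent states, which are orthogonal. Equation~(\ref{gichev}) with $|\Phi\rangle=|\Psi\rangle$ shows that any pure state is orthogonal to one of its own rotations, and so removes the restriction to coherent states. We give the argument in quantitative form.

Let $\delta=\max(0,-\min W_{\mathrm{SU(2)}})$ and $F=W_{\mathrm{SU(2)}}+\delta\ge0$, and let $F'$ be the rotated copy of $F$ that corresponds to the orthogonal state. By (\ref{overlap}) and Jensen's inequality,
\begin{equation}
\label{jensen}
(1+\delta)^2-1=\overline{FF'}\ge\exp\left(2\,\overline{\ln F}\right).
\end{equation}
Place the north pole at the maximum of $F$, which is at least 1. For fixed $\phi$, the product $R(x)=F(\theta,\phi)F(\theta,\phi+\pi)$ is a polynomial in $x$ of degree at most $2N$, with $R(1)\ge1$. Each of its complex roots $\zeta$ satisfies
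\begin{equation}
\label{root}
\frac12\int_{-1}^1dx\;\ln|x-\zeta|-\ln|1-\zeta|\ge-1-\ln2 .
\end{equation}
For $-1\le\zeta<1$ this holds because the first term is $\frac12[(1+\zeta)\ln(1+\zeta)+(1-\zeta)\ln(1-\zeta)]-1\ge-1$. Outside $[-1,1]$ it follows from the minimum principle, as the left-hand side is harmonic, vanishes at infinity, and tends to $+\infty$ at $\zeta=1$. Adding (\ref{root}) over the roots and averaging over $\phi$, we get $2\,\overline{\ln F}\ge-2N\ln(2e)$. Hence (\ref{jensen}) forces $\delta>0$, and \emph{every pure state of spin $N/2$ obeys}
\begin{equation}
\label{hudson}
\min_{\n}W_{\mathrm{SU(2)}}(\n)\le1-\sqrt{1+(2e)^{-2N}}<0 .
\end{equation}

The qualitative conclusion extends to every representation covered by Gichev's theorem, and to any covariant Wigner function on a homogeneous space of the group that obeys an overlap relation like (\ref{overlap}). Such functions are real analytic on a connected manifold, so two nonzero, nonnegative ones cannot be orthogonal.

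We turn to the eigenvalues $\Delta_k$ of the SU(2) kernel, defined by
\begin{equation}
W_{\mathrm{SU(2)}}(\n)=D\sum_{k=0}^N\Delta_k\,p_k(\n).
\end{equation}
They are the numbers $\Delta_{j,j-k}$ of Ref.~\cite{Den24}, with $j=N/2$. Our strategy is to compare them with an auxiliary vector that is controlled by the polarization kernel.

We identify a diagonal operator with the vector $f=(f_0,\ldots,f_N)$ of its eigenvalues, and attach to it the symbol $D\sum_kf_kp_k(\n)$. Knowledge of this symbol for all states determines $f$. The unit vectors $e_0$ and $e_N$ have the symbols $Q(\n)$ and $Q(-\n)$. On diagonal operators, the map (\ref{casimir}) is the symmetric tridiagonal matrix
\begin{equation}
(Lf)_k=B_k(f_k-f_{k+1})+B_{k-1}(f_k-f_{k-1}),\qquad B_k=(k+1)(N-k).
\end{equation}
Its eigenvalues are $\lambda_0,\ldots,\lambda_N$. Its eigenvectors are the $\hat T_{\ell0}$, whose symbols are harmonics of degree $\ell$. Applying a function $\varphi(L)$ to $f$ thus multiplies the $\ell$th harmonic of the symbol by $\varphi(\lambda_\ell)$.

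From (\ref{mom}) we have $\mu_\ell(n)/\mu_\ell(n+2)=1-\lambda_\ell/\lambda_{n+2}$, and $\mu_\ell(n)\to1$ as $n\to\infty$. Consequently $\alpha_\ell=\alpha(\lambda_\ell)$ and $\beta_\ell=\beta(\lambda_\ell)$, where
\begin{equation}
\label{products}
\alpha(\lambda)=\prod_{i\ge0}\left(1-\frac{\lambda}{\lambda_{N+1+2i}}\right),\qquad
\beta(\lambda)=\prod_{i\ge0}\left(1-\frac{\lambda}{\lambda_{N+2+2i}}\right).
\end{equation}
These are the alternate factors of Berezin's product for $b_\ell$~\cite{Ber75}. Equation~(\ref{su2}) now says that $\Delta=[\alpha(L)\beta(L)]^{-1/2}e_0$.

The first term of (\ref{qubits}) is the symbol of the vector with entries $(-1)^k$, and it collects the harmonics of $W$ with $N-\ell$ even. By (\ref{c0}), this vector equals $\frac12\alpha(L)^{-1}[e_0+(-1)^Ne_N]$. To remove the signs, let $S=\mathrm{diag}[(-1)^k]$ and $K=SLS$, a matrix with nonnegative entries, and define
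\begin{equation}
d=S\Delta=[\alpha(K)\beta(K)]^{-1/2}e_0,\qquad
u=\alpha(K)^{-1}e_0,\qquad v=\alpha(K)^{-1}e_N .
\end{equation}
The identity just found becomes
\begin{equation}
\label{two}
u_k+v_k=2,\qquad k=0,\ldots,N .
\end{equation}

All three vectors are built from the commuting matrices $G_\nu=(1-K/\nu)^{-1}$ with $\nu>\lambda_N$. We need three properties of them.

First, the geometric series shows that the entries of $G_\nu$ are strictly positive, dominate those of the identity, and decrease with $\nu$. In particular $u$ and $v$ are positive, so $u_k<2$.

Second, all the minors of $G_\nu$ are nonnegative. This follows from two classical facts~\cite{Gan02}: a positive-definite tridiagonal matrix $A$ with nonnegative entries has only nonnegative minors, and then so has $SA^{-1}S$. Here $A=1-L/\nu$. For positive vectors, write $f\preceq f'$ when $f'_k/f_k$ is nondecreasing in $k$, that is, when $f_if'_k-f_kf'_i\ge0$ for all $i<k$. This relation is transitive, and $G_\nu$ preserves it by the Cauchy--Binet formula.

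Third, $G_{\nu'}e_0\preceq G_\nu e_0$ whenever $\nu'\ge\nu$. Indeed, for $f=G_\nu e_0$ the equation $(\nu-K)f=\nu e_0$ shows that the positive ratios $t_k=f_k/f_{k-1}$ obey
\begin{equation}
\frac{B_{k-1}}{t_k}=\nu-B_k-B_{k-1}-B_kt_{k+1},\qquad k=1,\ldots,N,
\end{equation}
where the last term is absent for $k=N$. By downward induction, each $t_k$ decreases with $\nu$.

We can now show that $u$ is strictly decreasing. Take $\nu=\lambda_{N+1}$, $f=G_\nu e_0$, and $f'=G_\nu e_N$. The Wronskians $\omega_k=B_k(f_kf'_{k+1}-f_{k+1}f'_k)$, with $\omega_{-1}=0$, satisfy
\begin{equation}
\omega_k-\omega_{k-1}=f'_k[(\nu-K)f]_k-f_k[(\nu-K)f']_k=\nu f'_0\,\delta_{k0},
\qquad 0\le k<N .
\end{equation}
They are all equal to $\nu f'_0>0$, and so $f_if'_k-f_kf'_i>0$ for all $i<k$. The vectors $u$ and $v$ are the images of $f$ and $f'$ under the convergent product $\prod_{i\ge1}G_{\lambda_{N+1+2i}}$. This matrix has nonnegative minors and is invertible, so each pair of its rows contains a strictly positive $2\times2$ minor. The Cauchy--Binet formula and (\ref{two}) give
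\begin{equation}
\label{udec}
0<u_kv_{k+1}-u_{k+1}v_k=2(u_k-u_{k+1}).
\end{equation}

It remains to compare $d$ with $u$. The square roots are eliminated by the elementary integral $(ab)^{-1/2}=\pi^{-1}\int_0^\pi d\gamma\,(a\cos^2\gamma+b\sin^2\gamma)^{-1}$, which implies
\begin{equation}
\label{mean}
(G_\nu G_{\nu'})^{1/2}=\frac1\pi\int_0^\pi d\gamma\;G_{\nu(\gamma)},\qquad
\frac1{\nu(\gamma)}=\frac{\cos^2\gamma}{\nu}+\frac{\sin^2\gamma}{\nu'} .
\end{equation}
Let $d^{(n)}$ and $u^{(n)}$ be the vectors obtained by keeping only the factors with $i\le n$ in (\ref{products}). By (\ref{mean}), $d^{(n)}$ is an average of vectors of the form
\begin{equation}
f=G_{\nu_0}\cdots G_{\nu_n}e_0,\qquad\lambda_{N+1+2i}\le\nu_i\le\lambda_{N+2+2i}.
\end{equation}
Lower the $\nu_i$ to their left endpoints one at a time, always commuting the factor being changed so that it acts first on $e_0$. The second and third properties give $f\preceq u^{(n)}$, that is, $f_{k+1}u^{(n)}_k\le f_ku^{(n)}_{k+1}$. The first property gives $(G_{\lambda_{N+2}}e_0)_k\le f_k\le u^{(n)}_k$. These inequalities are linear in $f$, so they survive the average and the limit $n\to\infty$:
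\begin{equation}
0<d_k\le u_k<2,\qquad\frac{d_{k+1}}{d_k}\le\frac{u_{k+1}}{u_k}<1,
\end{equation}
where we have used (\ref{udec}). Since $d_k=(-1)^k\Delta_k$, we have proved that, \emph{for every spin},
\begin{equation}
\label{order}
2>\Delta_0>-\Delta_1>\Delta_2>\cdots>(-1)^N\Delta_N>0 .
\end{equation}
This is the property assumed in Ref.~\cite{Den24}. It also shows that the planar bounds $\pm2$, which the extreme eigenvalues approach for large spin~\cite{Ami00,Dav21}, are never reached or exceeded at finite spin.

\section{Examples and concluding remarks}

The simplest illustration is the SU(2) coherent state $|N,0\rangle$, for which
\begin{equation}
W=x^{N-1}[N+(N+1)x].
\end{equation}
For odd $N$ its minimum is $-1$, attained at the south pole. The constant $1-\sqrt5/2$ in (\ref{odd}) can therefore be improved by at most a numerical factor. For even $N$ the minimum is $-[(N-1)/(N+1)]^{N-1}$, which tends to $-e^{-2}$.

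Both purity and a definite photon number are needed for negativity. The maximally mixed state of $\mathcal H_N$ has $W=1$. A quadrature coherent state also has $W>0$, since $W$ is then a marginal of a Gaussian.

A more instructive case is the two-photon mixture
\begin{equation}
\hat\varrho=\tfrac34|2,0\rangle\langle2,0|+\tfrac14|2,1\rangle\langle2,1| .
\end{equation}
From $W_0=3x^2+2x$ and $W_1=3-6x^2$ we get $W=\frac34(1+x)^2\ge0$, although $Q$ vanishes at the south pole. In the plane, a zero of $Q$ is enough to make the Wigner function negative~\cite{Lut95}. That mechanism fails here, which is possible because the kernel in (\ref{WtoQ}) is not positive.

Two photons also display the first loss of information. At $s=1/2$, the kernel (\ref{kernel}) has the eigenvalues $9$, $-15$, and $9$ on $\mathcal H_2$. Two horizontal photons and two vertical photons then have the same quasidistribution.

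Lastly, consider the state $(|N,0\rangle+|N,N\rangle)/\sqrt2$. Its coherence belongs entirely to the multipole $\ell=N$. By (\ref{c0}), the interference fringes of $W$ exceed those of $W_{\mathrm{SU(2)}}$ by the factor
\begin{equation}
c_N=\left[\frac{(N+1)\,(2N)!!}{(2N+1)!!}\right]^{1/2}\sim\left(\frac{\pi N}{4}\right)^{1/4}.
\end{equation}
The agreement of the two functions in the classical limit, noted in Ref.~\cite{Kli05}, holds for multipoles with $\ell\ll N$ in view of (\ref{rbound}), but it is not uniform over all states.

To conclude, the polarization quasidistributions with $s\le0$ give a complete description of each $N$-photon subspace, and neither of the two Wigner functions on the sphere is nonnegative for any pure state in such a subspace. We have not obtained an explicit analogue of (\ref{odd}) for even $N$, nor have we decided whether every pure state remains negative for all $-1<s<0$.

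\end{document}
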